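\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Bulk stability with any number of species]{Deterministic criteria for the bulk stability of stochastic reaction networks with any number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the stochastic and deterministic mass-action models of an arbitrary reaction network in the bulk, where every copy number exceeds a large multiple of the logarithm of the total. We prove that the two models have the same robust stability there, robustness referring to small time-dependent changes of the rate constants. Nothing is assumed on the number of species, the reaction graph or the time scales. The proof rests on a shadowing theorem valid up to the explosion time. We then treat stabilization by noise. When the deterministic system reaches infinity only along finitely many non-degenerate power-law branches, the Markov chain leaves the bulk almost surely if and only if Lebesgue-almost every deterministic solution does. Under a boundary condition and a bound on lifetimes, this decides between positive recurrence and explosion.
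\end{abstract}

\maketitle

\section{Introduction}

A reaction network with mass-action kinetics defines both a polynomial differential equation and a Markov chain on copy numbers. Kurtz's law of large numbers \cite{Kurtz} relates them on bounded time intervals and at a single scale. Recurrence involves all times and all large states, and it is a basic problem to know how much the equation says about it.

Positive recurrence is known for several structural classes. For weakly reversible networks it was recently proved for two species in \cite{AACLM} and in general in \cite{CC,PDZ}. Asymptotically linear networks are treated in \cite{CH}, and entropy functions control strongly endotactic networks away from the boundary \cite{ADE,ACKN}. Near the boundary the two models can disagree completely \cite{AM,ACKN}. They can also disagree in the bulk, since noise may remove the chain from an unstable divergent solution \cite{AL25}, as it does for some planar diffusions \cite{HM}. Agazzi and Laurence \cite{AL} turned this mechanism into a sufficient condition for two species: under non-degeneracy assumptions, the chain is stable in the bulk when no curve at infinity is both attractive and divergent. They build an energy function in each scaling regime and patch these functions in the order given by the plane.

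We study the question for any number of species. The scaling regimes then have no natural order, and a trajectory may cycle through them. Our first result avoids them altogether. Call \emph{$\eps$-solution} a deterministic trajectory whose rate constants vary in time within a factor $1\pm\eps$. If the bulk contains no closed $\eps$-solution, then with high probability the chain stays close to one $\eps$-solution for as long as it is in the bulk (Theorem~\ref{t:shadow}). It follows that, for \emph{every} mass-action system, robust deterministic and robust stochastic bulk stability are equivalent (Theorem~\ref{t:equiv}).

Our second result concerns divergent solutions along which the species grow like powers of a common scale. Such a branch may have many time scales, with stable fast directions and an unstable slow one. We give a criterion in terms of Schur complements of a single matrix for the chain to follow it (Theorem~\ref{t:branch}). Together, the two results give necessary and sufficient conditions for bulk stability and for positive recurrence (Theorem~\ref{t:global} and Corollary~\ref{c:pr}).

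Theorem~\ref{t:equiv} plays the role that Dai's fluid criterion \cite{Dai} plays for queueing networks. It uses no scaling limit, and so bypasses the hierarchies of time scales met in \cite{KK,LR}. Variable rate constants are a standard deterministic tool \cite{CNP}, and perturbed stochastic propensities were studied by Soloveichik \cite{Sol}. We also use the burstiness bounds of queueing theory \cite{YS} and, for the converse, the idea of tracking an unstable fluid solution \cite{GH}. With a single time scale, the closest antecedents of Theorems~\ref{t:branch} and~\ref{t:global} are the non-convergence theorems of \cite{Pem,RT} and the growth criteria for urn processes of Bena\"im, Schreiber and Tarr\`es \cite{BST}. With several time scales, fast fluctuations can bias the slow drift by much more than the slow noise. We remove this bias by iterating the classical perturbed test function method \cite{EK} to high order.

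Section~\ref{s:model} introduces the models and Section~\ref{s:chart} the branches at infinity. Section~\ref{s:main} contains the results, their scope and an example. Shadowing is proved in Section~\ref{s:shadow}. Sections~\ref{s:att} and~\ref{s:rep} treat attractive and repulsive branches, and Section~\ref{s:global} proves the global statements.

\section{Model and notations}\label{s:model}

\subsection{Chemical reaction networks}
We write $\|x\|=\sum_i|x_i|$, and $|\cdot|$ for Euclidean norms. Positive constants $c,C$ may change from line to line.

There are $d$ species and finitely many reactions $\nu$, with sources $y_\nu\in\Z^d_{\ge0}$, reaction vectors $\xi_\nu\ne0$ and rate constants $\kappa_\nu>0$. Put $n=\max\{1,\max_\nu\|y_\nu\|\}$ and $K_0=\sum_\nu\|\xi_\nu\|$. The deterministic model is
\begin{equation}\label{e:ode}
\dot z=\sum_\nu\kappa_\nu z^{y_\nu}\xi_\nu .
\end{equation}
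The stochastic model is the chain $X$ on $\Z^d_{\ge0}$ with generator
\[
\cA f(x)=\sum_\nu\lambda_\nu(x)\,\Delta_\nu f(x),\qquad \Delta_\nu f(x)=f(x+\xi_\nu)-f(x),
\]
where $\lambda_\nu(x)=\kappa_\nu\prod_ix_i(x_i-1)\cdots(x_i-y_{\nu,i}+1)$. It is defined up to its explosion time $\zeta\le\infty$.

A path \emph{remains} in a set $\cU$ if it stays there for its whole lifetime, and \emph{leaves} $\cU$ otherwise. In particular, exploding inside $\cU$ does not count as leaving. Let $\tau_\cU$ be the minimum of $\zeta$ and the exit time from $\cU$.

\subsection{Perturbed rate constants}
\begin{definition}
An \emph{$\eps$-solution} is a locally Lipschitz path $z$ in $\R^d_{>0}$ such that, for almost every $t$,
\[
\dot z=\sum_\nu(1+a_\nu(t))\kappa_\nu z^{y_\nu}\xi_\nu,\qquad |a_\nu(t)|\le\eps .
\]
It is \emph{closed} if it is defined on $[t_1,t_2]$ with $t_1<t_2$ and $z(t_1)=z(t_2)$. It is \emph{escaping} if $\|z(t)\|\to\infty$ at the end of its interval of definition.

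An \emph{$\eps$-controlled chain} is a process in which reaction $\nu$ has intensity $(1+a_\nu(t))\lambda_\nu(X(t-))$, with $a_\nu$ predictable and $|a_\nu|\le\eps$.
\end{definition}
The chain with generator $\cA$ is $\eps$-controlled for every $\eps$.

\subsection{The bulk}
For $L\ge3$ we set
\[
\cB_L=\{x\in\R^d_{>0}:\ \|x\|\ge3,\ \min_ix_i\ge L\log\|x\|\}.
\]
All coordinates are at least $L$ on $\cB_L$. We say that $z$ is \emph{$\eps$-close} to $x$ if $|z_i-x_i|\le\eps x_i$ for all $i$. The set of points $\eps$-close to some point of $\cU$ is denoted by $\cU^\eps$. For $\eps\le1/2$ we have $(\cB_{4L})^\eps\subset\cB_L$, and
\begin{equation}\label{e:rates}
\lambda_\nu(x)=\big(1+O(\eps+1/L)\big)\kappa_\nu z^{y_\nu}\quad\text{if $x\in\cB_L$ and $z$ is $\eps$-close to $x$.}
\end{equation}

\section{Branches at infinity}\label{s:chart}

\subsection{Charts}
Let $d\ge2$. A \emph{chart} consists, after relabelling the species, of weights $\omega\in(0,\infty)^d$ with $\omega_d=1$ and an invertible matrix $Q$ such that $Q_{ij}=0$ whenever $\omega_j>\omega_i$. The matrix $Q$ allows quantities conserved by fast reactions to serve as coordinates. Set
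\[
N=(Qx)_d,\qquad u_i=(Qx)_i/N^{\omega_i}\quad(i<d),\qquad \eta_\nu=Q\xi_\nu,\qquad\rho_\nu=\langle y_\nu,\omega\rangle,
\]
and assume that some $\eta_{\nu,d}$ is nonzero. The \emph{speeds} of the coordinates are
\[
\sigma_d=\max\{\rho_\nu-1:\eta_{\nu,d}\ne0\},\qquad
\sigma_i=\max\big(\{\sigma_d\}\cup\{\rho_\nu-\omega_i:\eta_{\nu,i}\ne0\}\big).
\]
Fix $\delta>0$ smaller than every positive number among $\omega_i$, $\omega_i-\omega_j$, $\sigma_i-\sigma_j$ and $\sigma_i+\omega_i-\rho_\nu$. Since $Q^{-1}$ obeys the same vanishing condition as $Q$, we have $x_i=N^{\omega_i}(\bar x_i(u)+O(N^{-\delta}))$ for bounded $u$, with $\bar x$ affine. Define
\[
g_i(u)=\sum_{\nu:\,\rho_\nu=\sigma_i+\omega_i}\kappa_\nu\eta_{\nu,i}\,\bar x(u)^{y_\nu},\qquad
G=g_d,\qquad F_i=g_i-\mathbf 1_{\{\sigma_i=\sigma_d\}}\omega_iu_iG\quad(i<d).
\]
For bounded $u$ and large $N$, every $\eps$-solution satisfies
\begin{equation}\label{e:chart}
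\dot u_i=N^{\sigma_i}\big(F_i(u)+O(\eps+N^{-\delta})\big),\qquad
\dot N/N=N^{\sigma_d}\big(G(u)+O(\eps+N^{-\delta})\big).
\end{equation}
The functions $F,G$ are the counterparts of $F_\omega,G_\omega$ in \cite{AL}.

\subsection{Attractive and repulsive branches}
A \emph{branch} is a chart together with a point $u^*$ such that $\bar x(u^*)\in\R^d_{>0}$, $F(u^*)=0$ and $G(u^*)>0$. A path \emph{follows} the branch if $N\to\infty$ and $u\to u^*$. The \emph{tubes} of the branch are
\[
\cT(r)=\{x:\ |u-u^*|<r,\ N>1/r\}.
\]
For any $L$, we have $\cT(r)\subset\cB_L$ when $r$ is small.

Group the indices $i<d$ into \emph{layers} of equal speed, $\sigma^{(1)}>\sigma^{(2)}>\cdots$, and write $J=DF(u^*)$ in the corresponding blocks. The \emph{layer matrices} are
\[
B_1=J_{11},\qquad B_b=J_{bb}-J_{b,<b}\,(J_{<b,<b})^{-1}J_{<b,b}.
\]
The matrix $B_b$ is defined when its predecessors are invertible. It is the linearization in layer $b$ when all faster layers are at equilibrium. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.

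\begin{definition}
A branch is \emph{attractive} if all layer matrices are Hurwitz. It is \emph{repulsive} if, for some $a$, the matrices $B_1,\dots,B_{a-1}$ are Hurwitz and $B_a$ has an eigenvalue with positive real part. A repulsive branch is \emph{balanced} if
\begin{equation}\label{e:bal}
\omega_j\le\omega_i+(\sigma_i-\sigma_j)^+\quad\text{for all $j$ in layer $a$ and all $i\le d$.}
\end{equation}
\end{definition}
Condition \eqref{e:bal} prevents other coordinates from being noisier than the unstable layer. It is automatic when $\sigma_i+\omega_i$ does not depend on $i$. This is the case when every coordinate is changed by a dominant reaction, as in \cite{AL}. It is also automatic when all weights equal $1$, whatever the speeds.

\section{Main results and strategy of the proof}\label{s:main}

\subsection{Arbitrary networks}
\begin{theorem}[Shadowing]\label{t:shadow}
Let $\eps\in(0,1/2]$ and $m\ge0$, and let $L$ be large enough. Let $\cU\subset\cB_L$ be any set such that $\cU^\eps$ contains no closed $\eps$-solution. Every $(\eps/10)$-controlled chain has the following properties.
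\begin{enumerate}
\item[(i)] If $X(0)\in\cU$, there are a stopping time $\tau'\le\tau_\cU$ and a random $\eps$-solution $z$ such that $z(t)$ is $\eps$-close to $X(t)$ for all $t<\tau'$, and
\[
\E\big[\|X(\tau')\|^m;\ \tau'<\tau_\cU\big]\le1/L .
\]
\item[(ii)] For all $R$, the mean time spent in $\{\|x\|\le R\}$ before $\tau_\cU$ is at most $R^{2(n+d)+5}$.
\item[(iii)] Almost surely, if $X$ eventually remains in $\cU$, then there is an escaping $\eps$-solution $z$ such that $z(t)$ is $\eps$-close to $X(t)$ from some time on, up to $\zeta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Equivalence of robust stability]\label{t:equiv}
For every mass-action system, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $\eps>0$ and $L$, the bulk $\cB_L$ contains neither a closed nor an escaping $\eps$-solution.
\item[(b)] For some $\eps>0$, $L$ and $m$, every $\eps$-controlled chain leaves $\cB_L$ almost surely, and the mean time it spends in $\{\|x\|\le R\}$ before leaving is at most $R^m$ for all $R$.
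\end{enumerate}
\end{theorem}

\subsection{Stabilization by noise}
From now on, the chain is uncontrolled unless stated otherwise.

\begin{theorem}\label{t:branch}
\begin{enumerate}
\item[(a)] Consider an attractive branch. For every $r>0$ there is $r'>0$ such that, from any point of $\cT(r')$, the solution of \eqref{e:ode} remains in $\cT(r)$ and follows the branch, and the chain does so with probability at least $1-r$. Infinity is then reached in finite time if and only if $\sigma_d>0$.
\item[(b)] Consider a balanced repulsive branch. There is $r>0$ such that the chain leaves $\cT(r)$ almost surely from every state. The initial conditions whose solution of \eqref{e:ode} eventually remains in $\cT(r)$ form a Lebesgue-null set.
\end{enumerate}
\end{theorem}

The global statement uses two assumptions, both on the deterministic system.

\begin{assumption}\label{a:closed}
For some $\eps>0$ and $L$, there is no closed $\eps$-solution in $\cB_L$.
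\end{assumption}
\begin{assumption}\label{a:branch}
There is a finite, possibly empty, family of branches, each attractive or balanced repulsive, with the following property. For every $r>0$ there are $\eps>0$ and $L$ such that each escaping $\eps$-solution in $\cB_L$ eventually remains in the tube $\cT(r)$ of one of them.
\end{assumption}

\begin{theorem}\label{t:global}
Under Assumptions~\ref{a:closed} and~\ref{a:branch}, the following are equivalent for all large $L$.
\begin{enumerate}
\item[(a)] The chain leaves $\cB_L$ almost surely from every state.
\item[(b)] The solution of \eqref{e:ode} leaves $\cB_L$ for Lebesgue-almost every initial condition.
\item[(c)] No branch of the family is attractive.
\end{enumerate}
\end{theorem}

\subsection{Energy functions and positive recurrence}
The next assumption implies Assumption~\ref{a:closed}, since a closed solution can be repeated.

\begin{assumption}\label{a:time}
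There are $\eps>0$, $L$, $m\ge0$ and $C$ such that $t\le C\|z(0)\|^m$ for every $\eps$-solution $z:[0,t]\to\cB_L$.
\end{assumption}

\begin{corollary}\label{c:energy}
Under Assumption~\ref{a:time}, $\E_x\tau_{\cB_L}\le C\|x\|^m$ for all large $L$. If these $\eps$-solutions also satisfy $\|z(t)\|\le C\|z(0)\|$, then for $b\ge m$ and large $L$ there is a function $V$ with
\[
\|x\|^b\le V(x)\le C\|x\|^b\ \text{ for all $x$},\qquad \cA V\le-1\ \text{ on }\cB_L .
\]
\end{corollary}

Our last assumption asks that a scarce species be produced faster than it is consumed.

\begin{assumption}\label{a:bdry}
There are $\alpha\in(0,1/2]$ and $c>0$ such that, whenever $\|x\|$ is large and $x_i\le\|x\|^\alpha$,
\[
\sum_\nu\lambda_\nu(x)\xi_{\nu,i}>c\sum_\nu\lambda_\nu(x)\Big(|\xi_{\nu,i}|+\|x\|^{2\alpha-1}\Big|\sum_j\xi_{\nu,j}\Big|\Big).
\]
\end{assumption}

\begin{corollary}\label{c:pr}
Let Assumptions~\ref{a:branch}, \ref{a:time} and~\ref{a:bdry} hold. If no branch of the family is attractive, the chain does not explode, reaches a fixed finite set in finite mean time from every state, and is positive recurrent on each closed irreducible class. Otherwise it explodes with positive probability from every state of some tube.
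\end{corollary}

\subsection{Comments on the assumptions}
\subsubsection*{Two species}
The non-degeneracy conditions of \cite{AL}, imposed on both sides of the diagonal, imply Assumptions~\ref{a:closed} and~\ref{a:branch}. To see this, cut the bulk along the borders of thin strips around the singular curves, and along $x_2=\vartheta x_1$ and $x_1=\vartheta x_2$ with $\vartheta$ small. For small $\eps$ and large $L$, $\eps$-solutions cross each cut in one direction only. In a strip, $N$ is strictly monotone with the sign of $G$. In any other piece below $x_2=\vartheta x_1$ the leading drift is never horizontal \cite[Section 8]{AL}, so $z_2$ is strictly monotone and $\|\dot z\|\le C|\dot z_2|$. A solution remaining there is bounded once $\vartheta<1/(2C)$. The other side is symmetric, and in the remaining sectors the angle is strictly monotone and controls $\log\|z\|$. Thus Theorem~\ref{t:global} contains the qualitative form of the planar criterion, with its converse.

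\subsubsection*{The logarithm}
Logarithmic boundary layers also occur in \cite{AACLM}. Theorem~\ref{t:shadow} fails for thinner ones. Take $S_1\to2S_1$, $S_1+S_3\to S_1+S_2+S_3$ and $S_1+S_2\to S_1$ with unit constants, and $\emptyset\to S_3$ with a small constant $c$. Along $\eps$-solutions, $z_2$ and $z_3$ are eventually of order $c\log z_1$. In the clock $k=\int X_1\,dt$, the count $X_2$ is an infinite-server queue with arrival rate $X_3\sim c\log k$. Poisson tails give $X_2(k)\le\log k$ for large integers $k$. The queue is then empty at time $k+1$ with conditional probability at least $(1-e^{-1})^{\log k}k^{-2c}\ge1/k$. So $X_2$ vanishes infinitely often.

\subsubsection*{Limitations}
Assumption~\ref{a:branch} excludes escape along cycles or chaotic sets at infinity. Our proof of Theorem~\ref{t:branch}(b) needs \eqref{e:bal}, and we do not know whether it can be removed. In the presence of repulsive branches we do not obtain energy functions with the explicit growth exponents of \cite{AL}.

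\subsection{Example}
Let $d\ge3$, fix integers $q_1,\dots,q_{d-2}\ge2$, and write $s=\|x\|$. For $j\le d-2$ and $\{i,i'\}=\{d-1,d\}$, take the following jumps and deterministic rates, each monomial standing for one reaction:
\[
+e_j:\ 2s^4,\qquad e_i-e_j:\ s^3x_j^{q_j},\qquad +e_i:\ s^4+k_1x_i^3x_{i'},\qquad -e_i:\ k_2s^3x_i .
\]
Add $\emptyset\rightleftharpoons S_l$ for all $l$, which makes the chain irreducible. Put $\mu=d-1$ and assume $k_1>16\mu$ and $k_2<2\mu+k_1/8$. \emph{Then \eqref{e:ode} has solutions that blow up in the bulk. The chain is positive recurrent if $k_2>\sqrt{k_1\mu}$, and explosive if $k_2<\sqrt{k_1\mu}$.}

Use the chart $N=s$, $u_j=x_j/s^{1/q_j}$, $v=u_{d-1}=x_{d-1}/s$, in which $\sigma_l+\omega_l=4$ for all $l$. In the clock $s^3dt$, an $\eps$-solution in $\cB_L$ with $L$ large satisfies $s'=O(s)$ and
\[
u_j'=2s^{1-1/q_j}\big(1+O(\eps)-(1+O(\eps))u_j^{q_j}\big).
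\]
So $u_j=1+O(\eps)$ after one unit of this clock. From then on, with $\varpi=v(1-v)$,
\[
v'=(2v-1)(k_1\varpi^2-\mu)+O(\eps),\qquad s'/s=G+O(\eps),\qquad G=2\mu+k_1\varpi(1-2\varpi)-k_2 .
\]
The fast layers are Hurwitz, because $F_j=2(1-u_j^{q_j})$. The zero $v=1/2$ is a balanced repulsive branch, and large solutions with $z_{d-1}=z_d$ blow up along it. The two zeros with $\varpi=\sqrt{\mu/k_1}$ are stable and have $G=\sqrt{k_1\mu}-k_2$.

Away from the three zeros, $v$ moves monotonically with speed bounded below. Apart from a bounded amount of clock time, the solution therefore spends at most two intervals near the zeros, and on each of them $s$ varies exponentially. This gives Assumption~\ref{a:branch}. It also bounds the real time, which is the integral of $s^{-3}$, so Assumption~\ref{a:time} holds. Assumption~\ref{a:bdry} holds for $\alpha<\min_j1/q_j$: a scarce species is produced at rate at least $(1-o(1))s^4$ and consumed at rate $o(s^4)$, while $s$ changes at rate $O(s^4)$. Corollary~\ref{c:pr} now gives the claim.

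\subsection{Strategy of the proof}
Over any time interval, the count of a reaction differs from its integrated intensity by at most a small fraction of the latter, plus an error with exponential tails. While these errors are logarithmic, the path can be smoothed into an $\eps$-solution. A union bound needs the number of jumps in each ball to be polynomial. This holds because a slow return to a state would produce a closed $\eps$-solution.

Near a repulsive branch, we correct the slow coordinates until their drift depends on them alone, up to an error smaller than the noise. Two independent copies of the chain then separate exponentially, so they cannot both remain in the tube.

\section{Shadowing}\label{s:shadow}

\subsection{Closing a solution}
\begin{lemma}\label{l:close}
For $\eps\in(0,1/2]$ there is $C_\eps\ge1$ with the following property. Let $H\ge1$, and let $z$ be an $\eps$-solution on $[t_1,t_2]$ with $\|z(t_2)-z(t_1)\|\le H$. If $t_2-t_1$ and all coordinates of $z$ are at least $C_\eps H$, then
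\[
\tilde z(t)=z(t)-\frac{t-t_1}{t_2-t_1}\big(z(t_2)-z(t_1)\big)
\]
is a closed $2\eps$-solution.
\end{lemma}
\begin{proof}
The vector $z(t_2)-z(t_1)$ lies in the span of the $\xi_\nu$, so it equals $\sum_\nu c_\nu\xi_\nu$ with $|c_\nu|\le CH$. The correction changes each reaction rate by at most $C/C_\eps$, and these rates are at least $\min_\nu\kappa_\nu/2$. Moreover $\tilde z^{y_\nu}/z^{y_\nu}=1+O(1/C_\eps)$. It suffices to take $C_\eps$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{t:shadow}}
Set $\gamma=\eps/10$ and $\tau=\tau_\cU$. Choose $\Lambda$ with $\gamma\Lambda/2\ge\max\{m,2(n+d+3)\}$, and put $h(t)=\Lambda\log\|X(t)\|$. Constants below may depend on $\eps$ and $m$, but not on $L$, $\cU$ or the control.

Let $Z_\nu$ count the occurrences of reaction $\nu$, let $\theta_\nu$ be its integrated intensity, and let $M_\nu=Z_\nu-\theta_\nu$. For $s\le t$ set
\[
E_\nu(s,t)=|M_\nu(t)-M_\nu(s)|-\gamma\big(\theta_\nu(t)-\theta_\nu(s)\big).
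\]
We count $0$ as a jump time. Let $\tau'$ be the first $t<\tau$ such that $E_\nu(s,t)\ge h(s)+h(t)$ for some $\nu$ and some jump time $s\le t$. Let $\tau'=\tau$ if there is no such $t$.

\subsubsection*{Step 1: the shadowing solution}
Let $s\le t<\tau'$, and let $s_0$ be the last jump time with $s_0\le s$. Then $h(s_0)=h(s)$ and $(1-\gamma)(\theta_\nu(s)-\theta_\nu(s_0))=E_\nu(s_0,s)\le2h(s)$. Hence
\begin{equation}\label{e:burst}
E_\nu(s,t)\le E_\nu(s_0,t)+(1+\gamma)\big(\theta_\nu(s)-\theta_\nu(s_0)\big)\le4h(s)+4h(t).
\end{equation}
As in McShane's extension formula, define
\[
\psi_\nu(t)=\inf_{s<\tau'}\big\{M_\nu(s)+4h(s)+\gamma|\theta_\nu(t)-\theta_\nu(s)|\big\}.
\]
The choice $s=t$ and \eqref{e:burst} give $|\psi_\nu(t)-M_\nu(t)|\le4h(t)$. Also $|\psi_\nu(t)-\psi_\nu(t')|\le\gamma|\theta_\nu(t)-\theta_\nu(t')|$. The path
\[
z=X(0)+\sum_\nu(\theta_\nu+\psi_\nu)\xi_\nu
\]
therefore satisfies $\|z(t)-X(t)\|\le4K_0h(t)$, so it is $O(1/L)$-close to $X(t)$. Its reaction rates are within a factor $(1\pm\gamma)^2$ of $\lambda_\nu(X(t))$. By \eqref{e:rates}, it is an $(\eps/2)$-solution on $[0,\tau')$ for large $L$.

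\subsubsection*{Step 2: counting jumps}
Let $j(R)$ be the mean number of jumps up to time $\tau'$ that start from a state of norm at most $R$. Then $j(R)=0$ for $R<L$.

Let $R\ge L$, and consider an interval in $[0,\tau')$ on which $\|X\|>\sqrt R$. Suppose that $X(t_1)=X(t_2)$ has norm at most $R$, for two times $t_1<t_2$ in this interval. Then $\|z(t_2)-z(t_1)\|\le H:=8K_0\Lambda\log R$. On $[t_1,t_2]$ the coordinates of $z$ are at least $(L/4)\log R\ge C_{\eps/2}H$. If $t_2-t_1\ge C_{\eps/2}H$, Lemma~\ref{l:close} gives a closed $\eps$-solution within distance $4K_0h(t)+H\le20K_0h(t)$ of $X(t)$. It lies in $\cU^\eps$, which is excluded.

So in each such interval, the chain spends time at most $C\log R$ at each of the at most $R^d$ states of $\cU$ with norm at most $R$. The mean number of maximal intervals is at most $1+j(\sqrt R)$, and the jump rates at these states are at most $CR^n$. Hence
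\[
1+j(R)\le\big(1+CR^{n+d}\log R\big)\big(1+j(\sqrt R)\big)\le R^{n+d+2}\big(1+j(\sqrt R)\big).
\]
By iteration,
\begin{equation}\label{e:count}
1+j(R)\le R^{2(n+d+2)}.
\end{equation}

\subsubsection*{Step 3: the union bound}
Since $e^{\pm\gamma}-1\mp\gamma\le\gamma^2$, the processes $\exp(\pm\gamma M_\nu-\gamma^2\theta_\nu)$ are nonnegative local supermartingales. For a jump time $s$, the variable $S_s=\max_\nu\sup_{t\ge s}E_\nu(s,t)$ thus satisfies $\P(S_s>y\mid\mathcal F_s)\le Ce^{-\gamma y}$. In particular $\E[e^{\gamma S_s/2}\mid\mathcal F_s]\le C$.

If $\tau'<\tau$, then $h(\tau')\le S_s-h(s)$ for some jump time $s\le\tau'$, and so
\[
\|X(\tau')\|^m\le e^{\gamma h(\tau')/2}\le e^{\gamma S_s/2}\|X(s)\|^{-\gamma\Lambda/2}.
\]
Sum over the jump times with $s\le\tau'$ and $s<\tau$, a condition known at time $s$. Grouping them dyadically according to $\|X(s)\|$ and using \eqref{e:count}, we obtain
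\[
\E\big[\|X(\tau')\|^m;\tau'<\tau\big]\le C\sum_{k:\,2^k\ge L}2^{2(n+d+2)k}\,2^{-k\gamma\Lambda/2}\le CL^{-2}.
\]
This proves (i).

\subsubsection*{Step 4: restarting}
If $\tau'<\tau$, repeat the construction from time $\tau'$. This gives times $\tau'_1\le\tau'_2\le\cdots$ with
\begin{equation}\label{e:restart}
\E\big[\|X(\tau'_k)\|^m;\ \tau'_k<\tau\big]\le L^{-k}.
\end{equation}
The mean number of segments is at most $2$. Jump rates in $\cU$ are bounded below, so \eqref{e:count} gives (ii).

A path that remains in $\cU$ makes infinitely many jumps, but only finitely many from each ball. Its norm therefore tends to infinity, and the solution attached to its last segment is escaping. Applying this from each jump time proves (iii).\qed

\subsection{Proof of Corollary~\ref{c:energy}}
Take $\cU=\cB_L$ with $L$ large. By Assumption~\ref{a:time}, a segment started at a state $y$ lasts at most $C\|y\|^m$. Summing with \eqref{e:restart} gives $\E_x\tau\le C\|x\|^m$.

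Under the second hypothesis the norm stays below $C\|y\|$ on that segment, so the chain leaves $\cB_L$ almost surely. Set $V(x)=\E_x[\tau+\sup_{t\le\tau}\|X(t)\|^b]$. The bounds on $V$ follow from \eqref{e:restart} with exponent $b$. Conditioning on the first jump gives $\cA V\le-1$ on $\cB_L$.\qed

\subsection{Proof of Theorem~\ref{t:equiv}}
Theorem~\ref{t:shadow}, with $\cU$ a sufficiently deep bulk, shows that (a) implies (b).

Conversely, let (b) hold with $\eps\le1/2$, $L$ and $m\ge0$. Put $\gamma=\eps/10$. Suppose that $\cB_{L'}$ contains a closed or escaping $\gamma$-solution $z$. We reach a contradiction for large $L'$, with constants independent of $L'$. If $z$ is closed, extend it periodically. Call a \emph{return} a pair of times with $t_2-t_1\ge C_\gamma$ and $\|z(t_2)-z(t_1)\|\le1$.

If there is no return, then $z$ is escaping and spends time at most $CR^d$ in the ball of radius $R$. In this case let $\tilde z=z$.

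Otherwise choose a return with $t_2$ minimal. The same occupation bound holds on $[t_1,t_2]$. Close this piece by Lemma~\ref{l:close}, let $R_0$ be the smallest norm on the resulting loop, and let $\tilde z$ run through the loop $\lceil R_0^{m+n}\rceil$ times. Each turn spends time at least $cR_0^{1-n}$ in the ball of radius $2R_0$. So $\tilde z$ spends time at least $cR_0^{m+1}$ there.

In both cases, $\tilde z$ is a $2\gamma$-solution in $\cB_{L'/4}$ that spends time at most $CR^{m+n+d}$ in the ball of radius $R$. Write $\tilde z=\tilde z(0)+\sum_\nu\theta_\nu\xi_\nu$, where the $\theta_\nu$ are now its integrated reaction rates. Let $Z_\nu$ be counting processes with intensities
\[
\big(1-\gamma\operatorname{sgn}M_\nu(t-)\big)\dot\theta_\nu(t),\qquad M_\nu=Z_\nu-\theta_\nu .
\]
In the clock $\theta_\nu$, the process $M_\nu$ has generator
\[
f\mapsto(1-\gamma\operatorname{sgn}y)\big(f(y+1)-f(y)\big)-f'(y).
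\]
For $f(y)=\cosh(\gamma y)$ this is at most $C-cf(y)$, so $\E e^{\gamma|M_\nu|}$ stays bounded. The number of jumps in a unit clock interval is dominated by a Poisson variable of mean $2$. Thus $|M_\nu|$ exceeds $y$ during a given unit clock interval with probability at most $Ce^{-\gamma y}$.

If $\tilde z$ meets the ball of radius $R$ during a complete unit clock interval, it spends time at least $cR^{-n}$ in the ball of radius $2R$ during that interval. There are therefore at most $CR^{m+2n+d}$ such intervals. By a union bound, for a large constant $\Lambda$, with probability at least $1/2$,
\begin{equation}\label{e:track}
|M_\nu(t)|\le\Lambda\log\|\tilde z(t)\|\quad\text{for all $\nu$ and $t$.}
\end{equation}

Let $X=x+\sum_\nu Z_\nu\xi_\nu$, with $x$ a lattice point nearest to $\tilde z(0)$. While \eqref{e:track} holds, $X$ is $O(1/L')$-close to $\tilde z$ and lies in $\cB_L$. By \eqref{e:rates}, its intensities are within a factor $1\pm\eps$ of $\lambda_\nu(X)$. Switch to the intensities $\lambda_\nu(X)$ when \eqref{e:track} fails or $\tilde z$ ends. The result is an $\eps$-controlled chain.

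In the first case it remains in $\cB_L$ with probability at least $1/2$. In the second, its mean time in the ball of radius $3R_0$ before leaving is at least $cR_0^{m+1}>(3R_0)^m$. Both contradict (b).\qed

\section{Attractive branches}\label{s:att}

\subsection{Triangular coordinates}
Suppose that $B_b$ is Hurwitz for all $b<a$. For an attractive branch, take $a$ larger than the number of layers. Block Gaussian elimination gives a block upper triangular matrix $U$, with identity diagonal blocks, such that $\mathsf L=JU^{-1}$ satisfies
\[
\mathsf L_{bb}=B_b\quad(b\le a),\qquad \mathsf L_{bb'}=0\quad(b<a,\ b'>b).
\]
Let $p=U(u-u^*)$. Since $U$ only adds slower coordinates to faster ones, \eqref{e:chart} gives
\begin{equation}\label{e:tri}
\dot p_b=N^{\sigma^{(b)}}\big((\mathsf Lp)_b+O(|p|^2+\eps+N^{-\delta})\big).
\end{equation}
On each layer $b<a$, choose a Euclidean norm with $\langle p_b,B_bp_b\rangle\le-c|p_b|^2$.

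\subsection{Proof of Theorem~\ref{t:branch}(a)}
Set $W=\max_b\vartheta^b|p_b|$ with $\vartheta$ small. If $b$ attains the maximum, then $|p_{b'}|\le\vartheta|p_b|$ for $b'<b$, so $\langle p_b,(\mathsf Lp)_b\rangle\le-c|p_b|^2$. By \eqref{e:tri}, along an $\eps$-solution in a small tube, with $\eps$ small,
\[
\dot W\le-cN^{\sigma_d}W\quad\text{whenever } W\ge C(\eps+N^{-\delta}),
\]
while $cN^{\sigma_d}\le\dot N/N\le CN^{\sigma_d}$.

We may take $r$ so small that these estimates hold in $\cT(2r)$. They show that $\cT(2r)$ contains no closed $\eps$-solution, and that an escaping one satisfies $\limsup|u-u^*|\le C\eps$. An escaping one has finite lifetime exactly when $\sigma_d>0$. For small $r_1$ and $\eps$, all $\eps$-solutions started in $\cT(r_1)$ remain in $\cT(r/2)$. Taking $\eps=0$ proves the deterministic claims.

Now fix $\eps$ much smaller than $r_1$. For $x\in\cT(r')$, let $\cU=\cT(r)\cap\{N>N(x)/2\}$. This set lies in $\cB_L$, with $L\to\infty$ as $r'\to0$. By Theorem~\ref{t:shadow}(i), $\tau'=\tau_\cU$ with probability at least $1-1/L$. On that event, the chain satisfies $|u-u^*|\le3r/4$ and $N\ge3N(x)/4$ before $\tau_\cU$. No single jump leaves $\cU$ from such a state, so the chain remains in $\cU$.

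By Theorem~\ref{t:shadow}(iii), $N\to\infty$ on this event. Apply (iii) again, with arbitrarily small $\eps$, to $\cT(r)\cap\{N>N_1\}$ with $N_1$ large. This gives $u\to u^*$ and the claim on the lifetime.\qed

\section{Repulsive branches}\label{s:rep}

This section proves Theorem~\ref{t:branch}(b). Let $a$ be the unstable layer and $\sigma=\sigma^{(a)}$. By \eqref{e:bal}, all indices of layer $a$ have the same weight $\beta$. The notation $o(1)$ refers to uniform convergence on $\cT(r)$ as $r\to0$.

\subsection{Deterministic solutions}
Parametrize solutions of \eqref{e:ode} in $\cT(r)$ by $\log N$, and let $q$ be the difference of two of them in the coordinates $p$. For $\eps=0$, the errors in \eqref{e:chart} have $u$-derivatives of order $N^{-\delta}$. Since $F(u^*)=0$,
\[
\frac{dq_b}{d\log N}=\frac{N^{\sigma^{(b)}-\sigma_d}}{G(u^*)}\big((\mathsf Lq)_b+o(1)|q|\big).
\]
Split $q_a=q^++q^-$ according to the eigenvalues of $B_a$ with positive and nonpositive real part. There are Euclidean norms and constants $\mu_0\ge c>0$ with
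\begin{equation}\label{e:split}
\langle q^+,B_aq^+\rangle\ge(\mu_0+c)|q^+|^2,\qquad\langle q^-,B_aq^-\rangle\le(\mu_0-c)|q^-|^2 .
\end{equation}
For small $\vartheta$, and then small $r$, consider the cone
\[
|q^+|>\max\big\{|q^-|,\ \max_{b\ne a}\vartheta^{-|b-a|}|q_b|\big\}.
\]
Measure growth rates in units of $N^{\sigma-\sigma_d}/G(u^*)$. On the closure of the cone, $|q^+|$ grows at rate at least $\mu_0+c/2$. A term on the right that equals $|q^+|$ grows more slowly: its rate is at most $\mu_0$ for $q^-$, negative for $b<a$, and $o(1)$ for $b>a$. So the cone is invariant, and $|q^+|$ is unbounded in it.

Consequently, the points whose solutions remain in $\cT(r)$ meet each line with constant $N$ and a fixed unstable direction at most once. They form a null set by Fubini's theorem. So do their preimages under the flow at rational times, which proves the deterministic claim.

\subsection{Expansion of the generator}
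Use the coordinates $w=(u,\log N)$ and write $F_d=G$. Let $\cS^\alpha$ be the space of smooth functions, defined on some tube, whose $w$-derivatives of every order $k\ge0$ are $O(N^\alpha)$. The tube will be shrunk finitely many times. Direct expansion gives
\begin{equation}\label{e:incr}
\begin{aligned}
\lambda_\nu&\in N^{\rho_\nu}\kappa_\nu\bar x(u)^{y_\nu}+\cS^{\rho_\nu-\delta},\qquad
\Delta_\nu w_d\in\eta_{\nu,d}\big(N^{-1}+\cS^{-2}\big),\\
\Delta_\nu w_i&\in\eta_{\nu,i}N^{-\omega_i}-\eta_{\nu,d}\big(\omega_iu_iN^{-1}+\cS^{-1-\delta}\big)\qquad(i<d).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:gen}
If $\partial_if\in\cS^{\alpha-\sigma_i}$ for all $i\le d$, then $\cA f-\sum_iN^{\sigma_i}F_i\,\partial_if\in\cS^{\alpha-\delta}$.
\end{lemma}
\begin{proof}
By \eqref{e:incr}, $\lambda_\nu\Delta_\nu w_i\in\cS^{\sigma_i}$ and $\sum_\nu\lambda_\nu\Delta_\nu w_i\in N^{\sigma_i}F_i+\cS^{\sigma_i-\delta}$. Moreover
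\begin{equation}\label{e:taylor}
\Delta_\nu f=\sum_i\Delta_\nu w_i\int_0^1\partial_if(w+t\Delta_\nu w)\,dt .
\end{equation}
The integral belongs to $\partial_if+\cS^{\alpha-\sigma_i-\delta}$, because $\Delta_\nu w\in\cS^{-\delta}$.
\end{proof}

\subsection{Averaging the fast layers}
For $b\le a$, let $\pi_b(w)$ be obtained from $w$ by replacing the coordinates of layers $1,\dots,b-1$ with the solution near $u^*$ of $F_{<b}=0$. This solution is smooth by the implicit function theorem. In the next proof, $F_b$ and $\partial_b$ refer to the whole layer $b$.

\begin{lemma}\label{l:corr}
For $b\le a$ and $H\in\cS^\alpha$, there is $\varphi\in\cS^{\alpha-\sigma-\delta}$ such that $\partial_i\varphi\in\cS^{\alpha-\sigma_i}$ for all $i$, and
\[
H-H\circ\pi_b-\cA\varphi\in\cS^{\alpha-\delta}.
\]
\end{lemma}
\begin{proof}
For $b=1$ take $\varphi=0$. Assume the claim for some $b<a$. Let $\Phi_t$ be the flow of $\dot u_b=F_b\circ\pi_b$, with all slower coordinates frozen. Its linearization at $u^*$ is the Hurwitz matrix $B_b$. Hence $\pi_b\circ\Phi_t-\pi_{b+1}$ decays exponentially near $u^*$. So do its derivatives, by induction on their order, since they solve stable linear equations with exponentially decaying forcing. Therefore
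\[
\chi=-\int_0^\infty\big(H\circ\pi_b\circ\Phi_t-H\circ\pi_{b+1}\big)\,dt
\]
belongs to $\cS^\alpha$ and does not depend on the layers before $b$. It satisfies
\[
(F_b\circ\pi_b)\cdot\partial_b\chi=H\circ\pi_b-H\circ\pi_{b+1}.
\]
The function $\varphi_1=N^{-\sigma^{(b)}}\chi$ has the required bounds. All slower coordinates, including $w_d$, have speed at most $\sigma^{(b)}-\delta$. Lemma~\ref{l:gen} thus gives $\cA\varphi_1\in F_b\cdot\partial_b\chi+\cS^{\alpha-\delta}$.

The function $H'=H-F_b\cdot\partial_b\chi$ satisfies $H'\circ\pi_b=H\circ\pi_{b+1}$. If $\varphi'$ is given by the induction hypothesis for $H'$, then $\varphi_1+\varphi'$ proves the claim for $b+1$.
\end{proof}

Call $i\le d$ \emph{fast} if $\sigma_i>\sigma$, and \emph{slow} otherwise. In particular $d$ is slow. Let $w'$ be the vector of slow coordinates, and let $F^\sigma$ be the vector with entries $\mathbf 1_{\{\sigma_j=\sigma\}}F_j$ for slow $j$.

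\begin{lemma}\label{l:avg}
There are a map $\Psi\in w'+\cS^{-\delta}$, with $\partial_i\Psi\in\cS^{\sigma-\sigma_i}$ for all $i$, and a vector field $f\in F^\sigma\circ\pi_a+\cS^{-\delta}$ depending only on the slow coordinates, such that
\[
\cA\Psi-e^{\sigma\Psi_d}f(\Psi)\in\cS^{\sigma-\beta}.
\]
\end{lemma}
\begin{proof}
Start from $\Psi^0=w'$ and $f^0=0$. Suppose that $H^k=\cA\Psi^k-f^k(\Psi^k)\in\cS^{\sigma-k\delta}$, where $f^k\in\cS^\sigma$. Apply Lemma~\ref{l:corr} with $b=a$ to each component of $H^k$, obtaining $\varphi\in\cS^{-(k+1)\delta}$. Regard $\bar H=H^k\circ\pi_a$ as a function of the slow coordinates, and put
\[
\Psi^{k+1}=\Psi^k-\varphi,\qquad f^{k+1}=f^k+\bar H .
\]
Then
\[
H^{k+1}=\big[H^k-\bar H(w')-\cA\varphi\big]+\big[f^k(\Psi^k)-f^k(\Psi^{k+1})\big]+\big[\bar H(w')-\bar H(\Psi^{k+1})\big].
\]
Each bracket belongs to $\cS^{\sigma-(k+1)\delta}$, the last because $\Psi^{k+1}-w'\in\cS^{-\delta}$. Stop when $k\delta\ge\beta$, and take $\Psi=\Psi^k$ and $f=N^{-\sigma}f^k$. The leading term of $f$ comes from $H^0\in N^\sigma F^\sigma+\cS^{\sigma-\delta}$.
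\end{proof}

We have $Df=K+o(1)$, where $K$ is the Jacobian of $F^\sigma\circ\pi_a$ in the slow coordinates at $u^*$. Listing layer $a$ first,
\[
K=\begin{pmatrix}B_a&*\\0&0\end{pmatrix}\ \text{ if }\sigma_d<\sigma,\qquad
K=\begin{pmatrix}B_a&0\\ *&0\end{pmatrix}\ \text{ if }\sigma_d=\sigma .
\]
In both cases $Ke_d=0$. Fix a complex row vector $\ell\ne0$ with $\ell B_a=\mu\ell$ and $\operatorname{Re}\mu>0$. It extends to a left eigenvector $\hat\ell$ of $K$ with $\hat\ell e_d=0$.

\subsection{The noise reaches the unstable direction}
\begin{lemma}\label{l:noise}
We have $|\Delta_\nu\Psi|\le CN^{-\beta}$. There are constant vectors $\Gamma_\nu$ such that
\[
N^{(\beta-\sigma)/2}\lambda_\nu^{1/2}\Delta_\nu\Psi=\Gamma_\nu+o(1),
\]
and $\hat\ell\,\Gamma_\nu\ne0$ for some $\nu$.
\end{lemma}
\begin{proof}
For fast $i$, let $\psi_i=N^{\sigma_i-\sigma}\partial_i\Psi\in\cS^0$. Lemmas~\ref{l:gen} and~\ref{l:avg} give
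\[
\sum_{i\text{ fast}}F_i\psi_i+F^\sigma-F^\sigma\circ\pi_a\in\cS^{-\delta}.
\]
Differentiate in the fast coordinates, and use $F_i=o(1)$ for $i<d$. We find $\psi_i=c_i+o(1)$, where the $c_i$ are the columns of $-\partial_{<a}F^\sigma(u^*)(J_{<a,<a})^{-1}$. With $c_i=e_i$ for slow $i$, this means that for all $i$
\[
\partial_i\Psi=N^{-(\sigma_i-\sigma)^+}(c_i+o(1)).
\]
By \eqref{e:incr} and \eqref{e:taylor},
\[
\Delta_\nu\Psi=\sum_{i\le d}\eta_{\nu,i}\,N^{-\omega_i-(\sigma_i-\sigma)^+}\big(\tilde c_i+o(1)\big),
\]
where $\tilde c_i=c_i$ for $i<d$, and $\tilde c_d=e_d-\sum_{j<d\text{ slow}}\omega_ju_j^*e_j$. The bound on jumps follows from \eqref{e:bal}.

After multiplication by $N^{(\beta-\sigma)/2}\lambda_\nu^{1/2}$, a nonzero $i$th term has exponent at most $(\beta-\omega_i-|\sigma_i-\sigma|)/2\le0$. By \eqref{e:bal}, its exponent is zero exactly when $\rho_\nu=\sigma+\beta$ and $i$ belongs to
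\[
I=\{i\le d:\ \sigma_i\ge\sigma,\ \sigma_i+\omega_i=\sigma+\beta\}.
\]
This set contains layer $a$. Thus $\Gamma_\nu=(\kappa_\nu\bar x(u^*)^{y_\nu})^{1/2}\sum_{i\in I}\eta_{\nu,i}\tilde c_i$ if $\rho_\nu=\sigma+\beta$, and $\Gamma_\nu=0$ otherwise.

Suppose that $\hat\ell\,\Gamma_\nu=0$ for all $\nu$. Then $\sum_{i\in I}(\hat\ell\tilde c_i)g_i\equiv0$. Put $m_i=\hat\ell\tilde c_i$ for $i\in I\setminus\{d\}$, and $m_i=0$ for the other $i<d$. The row vector $m$ equals $\ell$ on layer $a$ and vanishes on slower layers. If $d\in I$, then $\sigma_d=\sigma$ and $\hat\ell\tilde c_d=-\beta\,\ell u_a^*$. By the definition of $F$,
\[
\sum_im_iF_i(u)=\beta G(u)\big(\mathbf 1_{\{d\in I\}}\ell u_a^*-\mathbf 1_{\{\sigma_d=\sigma\}}\ell u_a\big).
\]
The bracket vanishes at $u^*$, because $F(u^*)=0$ and $G(u^*)>0$. Differentiating at $u^*$ gives
\[
m_{<a}J_{<a,<a}+\ell J_{a,<a}=0,\qquad m_{<a}J_{<a,a}+\ell J_{aa}=-\mathbf 1_{\{\sigma_d=\sigma\}}\beta G(u^*)\,\ell .
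\]
By the first identity, the left side of the second is $\ell B_a=\mu\ell$. Hence $\mu\le0$, a contradiction.
\end{proof}

\subsection{Separation of two copies}
Suppose that the stochastic claim of Theorem~\ref{t:branch}(b) is false. By L\'evy's zero--one law, there are $r_k\to0$ and states $x_k\in\cT(r_k)$ from which the chain remains in $\cT(r_k)$ with probability tending to $1$. Put $N_k=N(x_k)$, so that $N_k\to\infty$.

For each fixed $\alpha>0$, Lemma~\ref{l:gen} gives $\cA N^{-\alpha}\le0$ on $\cT(r_k)$ for large $k$. The probability of reaching $N<N_k/2$ before leaving the tube is then at most $2^{-\alpha}$. Hence it tends to $0$.

Divide all jump rates by $e^{\sigma\Psi_d}$. This preserves the jump chain. The new generator applied to $N$ is $O(N)$, so the new chain does not explode in the tube. Take two independent copies $X,\tilde X$ of it, started at $x_k$. Stop both when either leaves $\cT(r_k)\cap\{N\ge N_k/2\}$. Then
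\begin{equation}\label{e:stop}
\P(\text{the pair is ever stopped})\longrightarrow0 .
\end{equation}
Let $D=N_k^{\beta/2}(\Psi(X)-\Psi(\tilde X))$. By Lemma~\ref{l:avg}, before stopping,
\begin{equation}\label{e:twin}
dD=\big((K+o(1))D+o(1)\big)dt+dM,
\end{equation}
with errors uniform in time. By Lemma~\ref{l:noise}, the martingale $M$ has jumps of size $O(N_k^{-\beta/2})$, and its predictable quadratic variation grows at a bounded rate.

Split $D=D^++D^-$ and choose norms as in \eqref{e:split}, now for the matrix $K$. Define
\[
P(D)=\sqrt{1+|D^+|^2}-\sqrt{1+|D^-|^2}.
\]

\subsubsection*{Large separations persist}
The gradient and Hessian of $P$ are bounded. By \eqref{e:split} and \eqref{e:twin}, the drift of $P(D)$ is at least $\mu_0P(D)-C$ for large $k$. Its jumps are at most $1$ and its variance rate is bounded. Hence there is $P_0\ge2$, independent of $k$, such that on $\{P\ge P_0\}$ the drift of $1/P$ is at most
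\[
-\frac{\mu_0P-C}{P^2}+\frac C{P^3}\le-\frac{\mu_0}{2P}.
\]
So $e^{\mu_0t/2}/P(D(t))$ is a nonnegative supermartingale until $P<P_0$ or the pair is stopped. From a state with $P\ge4P_0$, the probability of reaching $P<P_0$ is at most $1/4$. If neither event occurs, supermartingale convergence gives $P(D(t))\to\infty$.

This last outcome is impossible. Indeed $Ke_d=0$, so $D^+$ does not involve the coordinate $\Psi_d$, and it is bounded in the tube for fixed $k$. Therefore, from a state with $P\ge4P_0$, the pair is stopped with probability at least $3/4$.

\subsubsection*{The noise creates a large separation}
Let $g=\mathbf 1_{\{\sigma_d=\sigma\}}G(u^*)$. The coordinate $\Psi_d$ has drift $g+o(1)$ and vanishing noise. Thus $N/N_k\to e^{gt}$ in probability, locally uniformly in time, for both copies. By Lemma~\ref{l:noise} and \eqref{e:stop}, the predictable covariation of $M$ converges in probability to
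\[
2\int_0^te^{-\beta gs}\,ds\ \sum_\nu\Gamma_\nu\Gamma_\nu^{\mathsf T}.
\]
The martingale central limit theorem \cite[Theorem 7.1.4]{EK} states that martingales with uniformly vanishing jumps, and continuous predictable covariations converging in probability to a continuous deterministic function, converge to the Gaussian martingale $M^\infty$ with that covariation. By \eqref{e:twin} and Gronwall's lemma, $D(T)$ converges in law to
\[
D^\infty(T)=\int_0^Te^{K(T-t)}\,dM^\infty(t).
\]
As $T\to\infty$, the variable $e^{-\mu T}\hat\ell D^\infty(T)$ converges to a Gaussian variable, whose variance is positive by Lemma~\ref{l:noise}. Meanwhile $(D^\infty)^-(T)$ grows at most polynomially in mean square. Hence $P(D^\infty(T))\to\infty$ in probability.

For some $T$ and all large $k$, we thus have $P(D(T))\ge4P_0$ with probability at least $1/2$. The pair is then stopped with probability at least $3/8$, contradicting \eqref{e:stop}.\qed

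\section{Proof of the global results}\label{s:global}

\subsection{Proof of Theorem~\ref{t:global}}
If some branch is attractive, Theorem~\ref{t:branch}(a) shows that both (a) and (b) fail.

Suppose that all branches are repulsive. Choose $r$ for which Theorem~\ref{t:branch}(b) holds for all of them. Take $\eps$ small and $L$ large, so that Assumption~\ref{a:closed} and Assumption~\ref{a:branch} with $r/2$ apply in $\cB_{L/4}$.

By Theorem~\ref{t:shadow}(iii), a path of the chain that remains in $\cB_L$ is almost surely shadowed, from some time on, by an escaping $\eps$-solution. That solution ends in a tube $\cT(r/2)$. For small $\eps$, the chain then eventually remains in $\cT(r)$. This has probability zero, which proves (a).

A maximal solution of \eqref{e:ode} that remains in $\cB_L$ is escaping. This is clear if its lifetime is finite. If it is infinite, Lemma~\ref{l:close} and Assumption~\ref{a:closed} forbid arbitrarily late returns to a bounded set. So the solution eventually remains in a tube $\cT(r)$, and its initial condition lies in a null set. This proves (b).\qed

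\subsection{Proof of Corollary~\ref{c:pr}}
If a branch is attractive, the solutions following it have finite lifetime by Assumption~\ref{a:time}. Hence $\sigma_d>0$, and Theorem~\ref{t:branch}(a) gives explosion.

Suppose that no branch is attractive, and fix a large $L$. Let $T(x)=\E_x\tau_{\cB_L}$. By Corollary~\ref{c:energy}, $T$ and $\cA T$ are polynomially bounded, and $\cA T=-1$ on $\cB_L$. For small $\gamma>0$, set
\[
W_i(x)=\exp\big(\gamma(\|x\|^\alpha/2-x_i)\big).
\]
Reaction $\nu$ changes $\|x\|^\alpha$ by $O(\|x\|^{\alpha-1}|\sum_j\xi_{\nu,j}|)$. If $\|x\|$ is large and $x_i\le\|x\|^\alpha$, Taylor's formula and Assumption~\ref{a:bdry} therefore give
\[
\cA W_i\le-cW_i\sum_\nu\lambda_\nu|\xi_{\nu,i}|\le-cW_i .
\]
The second inequality holds because the sum is nonzero, hence at least $\min_\nu\kappa_\nu$. If $x_i>\|x\|^\alpha$, then $|\cA W_i|\le C\|x\|^ne^{-\gamma\|x\|^\alpha/2}$.

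At a large state outside $\cB_L$, some $W_i$ exceeds $e^{\gamma\|x\|^\alpha/3}$, which dominates every polynomial. Thus $V=T+\sum_iW_i$ satisfies, outside a finite set $E$,
\[
\cA V(x)\le-\frac12-\mathbf 1_{\{x\notin\cB_L\}}\sum_\nu\lambda_\nu(x).
\]
Apply Dynkin's formula up to the $k$th jump or the hitting time of $E$, and let $k\to\infty$. The time elapsed before the chain hits $E$ or explodes has finite mean. So does the number of jumps made from outside $\cB_L$ during that time.

A path that never hits $E$ must therefore eventually remain in $\cB_L$. By Theorem~\ref{t:global}, this has probability zero. Hence $E$ is reached from every state after finitely many jumps, and in finite mean time. Since jump rates on $E$ are bounded, the chain does not explode, and it is positive recurrent on each closed irreducible class.\qed

\end{document}
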